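\documentclass{amsart}

\usepackage{amssymb,amsfonts,latexsym}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathbb W}
\newcommand{\bM}{\bar M}
\newcommand{\bT}{\bar T}
\newcommand{\dd}{\mathrm d}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
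\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title{Crossed Product Orders of Finite Global Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $T=S^f*G$ be a crossed product of a finite group over a regular local ring $S$ of dimension $d$ and residue characteristic $p$. In the presence of wild ramification, the cocycles $f$ for which $T$ has finite global dimension were known for fields and for discrete valuation rings. We determine them in every dimension $d<p$ when $S/S^G$ is residually separable, and under a corresponding bound otherwise. The answer is the non-vanishing of explicit forms of degree $p$ built from $f$. For $d<p-1$ it says that $T$ has finite global dimension exactly when certain commutative Kummer extensions of $S$ are regular. The bound is sharp: for $d\geq p$ the answer is not determined by $f$ modulo the square of the maximal ideal. With no bound on $d$, we show that over a perfect residue field a wild automorphism with an isolated fixed point forces infinite global dimension for every $f$. This extends a theorem of Harada to all dimensions.
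\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a regular local ring of dimension $d\geq 1$, with maximal ideal $\m$ and residue field $k$ of characteristic $p$. Let $G$ be a finite group acting on $S$, not necessarily faithfully. A normalized cocycle $f\in Z^2(G,S^*)$ defines the crossed product $T=S^f*G=\oplus_{g\in G}SU_g$, in which
\begin{equation}
U_gs=g(s)U_g,\qquad U_gU_h=f(g,h)U_{gh}\qquad (s\in S,\ g,h\in G).
\end{equation}
For a faithful action, $T$ is an order in a central simple algebra. We write $G_I$ for the inertia subgroup, that is, the kernel of the action on $k$. Let $k_0$ be the residue field of $S^G$, and put $e:=\dim_k\Omega_{k/k_0}$. Thus $e=0$ if $S/S^G$ is residually separable, and in particular if $k$ is perfect.

\begin{question}\label{Q}
For which $f$ does $T$ have finite global dimension?
\end{question}

We call such a crossed product {\it regular}. For $d=1$ regularity means heredity, which is the first thing to decide when testing whether $T$ is a maximal order \cite{G}. In any dimension, if $G=G_I$ is a $p$-group, then a regular $T$ is a local Noetherian PI ring of finite global dimension, and so it is a maximal order \cite{SZ}.

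If $p$ does not divide $|G_I|$, then $T$ is regular for every $f$ by an averaging argument. We therefore assume throughout that $p>0$. Question \ref{Q} belongs to a line of work which includes \cite{ARo,Y,AG,L}. These papers treat the trivial cocycle and reduce the general case to elementary abelian groups. An answer in terms of $f$ was found over fields by Aljadeff and Robinson, and over discrete valuation rings by Braun, Ginosar and Levy. Together they give

\begin{theorem}\label{known}\cite[Theorem 2]{AR}, \cite[Theorem A]{BGL}
Let $d=1$, let the action be faithful and residually separable, and let $P$ be a Sylow $p$-subgroup of $G_I$. Then $T$ is hereditary if and only if the twisted group algebra $k^{\bar f}P$ is a field.
\end{theorem}

The paper \cite{BGL} also discusses inseparable residue extensions in dimension one. Ginosar \cite{G} deduced from Theorem \ref{known} that the inertia of a hereditary $T$ is abelian, and counted the maximal orders above $T$.

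We know of no comparable criterion for $d\geq2$. The reduction of $f$ modulo $\m$ is no longer enough. For instance, let $\sigma$ act on $k[[x,y]]$ by $x\mapsto x+y$, $y\mapsto y$. The relations $U_\sigma^p=1$ and $U_\sigma^p=1+y$ agree modulo $\m$, and only the second one gives a regular ring. Our first result reduces Question \ref{Q} to commutative algebra. For $g\in G$ of order $p$, put $u_g:=U_g^p\in S^*$.

\begin{TheoremA}
Suppose that $p>d+e+1$. Then $S^f*G$ has finite global dimension if and only if, for every elementary abelian $p$-subgroup of $G_I$, with basis $g_1,\dots,g_r$, the commutative ring
\[
S[X_1,\dots,X_r]/(X_1^p-u_{g_1},\dots,X_r^p-u_{g_r})
\]
is regular.
\end{TheoremA}

The order of the wild inertia is not restricted, and one basis of each subgroup suffices. Theorem A is a consequence of a Jacobian criterion, which we now describe.

Let $K$ be an algebraic closure of $k$, let $\W$ be its ring of Witt vectors, and let $[a]\in\W$ be the Teichm\"uller lift of $a\in K$. Put
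\[
\n:=\ker(S\otimes_\Z\W\to K),\qquad \Omega:=\n/\n^2,\qquad \dd s:=s\otimes1-1\otimes[\bar s]\in\Omega\quad(s\in S).
\]
The space $\Omega$ is $K\otimes_k\m/\m^2$ if $k$ is perfect, and $K\otimes_S\Omega_{S/\Z}$ if $S$ has characteristic $p$. In mixed characteristic it is a version of Saito's cotangent space \cite{Sa}. The group $G_I$ acts $K$-linearly on $\Omega$, and $\dlog s:=\bar s^{-1}\dd s$ defines an equivariant homomorphism $S^*\to\Omega$.

Let $E\leq G_I$ be an elementary abelian $p$-group with basis $g_1,\dots,g_r$. For a word $w=X_{i_1}\cdots X_{i_n}$ in non-commuting variables, define $f_w\in S^*$ by
$U_{g_{i_1}}\cdots U_{g_{i_n}}=f_wU_{g_{i_1}\cdots g_{i_n}}$.
For $\lambda\in K^r$ expand $(\sum_i\lambda_i(X_i-1))^p=\sum_wc_w(\lambda)w$. The {\it Jacobian form} of $E$ is
\begin{equation}\label{J}
J_E(\lambda):=\sum_wc_w(\lambda)\dlog f_w\in\Omega .
\end{equation}
It is homogeneous of degree $p$ in $\lambda$, and depends on $f$ only modulo $\m^2$.

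\begin{TheoremB}
Suppose that $p>d+e$. Then $S^f*G$ has finite global dimension if and only if $J_E(\lambda)\neq0$ for every elementary abelian $p$-subgroup $E\leq G_I$ and every $\lambda\neq0$.
\end{TheoremB}

In the residually separable case this answers Question \ref{Q} for surfaces at all odd primes, and for threefolds at all primes $p\geq5$. The bound on $d$ can be dropped if $e=0$ and the wild inertia acts trivially on $\m/\m^2$ (Remark \ref{trivial}). We also obtain restrictions on the inertia group, which take the place of its commutativity in dimension one (Corollary \ref{inertia}).

We do not have a complete criterion for $p\leq d+e$. The next theorem holds for all $p$ and $d$. Its last part shows that for $p\leq d$ no criterion can depend on $f$ modulo $\m^2$ alone.

\begin{TheoremC}
Suppose that $k$ is perfect, and let $\sigma\in G_I$ have order $p$.
\begin{enumerate}
\item If $S^f*G$ is regular for some $f$, then $\sigma$ fixes an element of $\m\setminus\m^2$. In particular, the fixed locus of $\sigma$ in $\operatorname{Spec}S$ has positive dimension.
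\item Conversely, if $G=\langle\sigma\rangle$, $k$ is infinite and $\sigma$ fixes an element of $\m\setminus\m^2$, then $S^f*G$ is regular for some $f$.
\item Suppose that $G=\langle\sigma\rangle$, $k$ is infinite and $(\sigma-1)^{p-1}\neq0$ on $\m/\m^2$. Then $S^f*G$ is regular for some $f\equiv1\pmod{\m^2}$, although it is not regular for $f=1$.
\end{enumerate}
\end{TheoremC}

For $d=1$ and a faithful action, (1) is Harada's theorem that over a perfect residue field heredity forces tame ramification \cite[Theorem 2]{H}. Part (3) applies in every dimension $d\geq p$, with $\sigma$ permuting $p$ of the variables of $k[[x_1,\dots,x_d]]$ cyclically.

The harder half of Theorem B is to produce a module of infinite projective dimension from a zero of $J_E$. We do this by showing that the $d$-th syzygy of the residue field, reduced modulo $\m$, is stably an exterior power of a module which depends only on $T/\m^2T$. A zero of $J_E$ need not come from a cyclic subgroup of $E$, so we also have to know how rank varieties behave under exterior powers. Both steps are carried out in Section \ref{rank}.

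Section \ref{global} removes the assumption that $S$ is local. For finitely generated algebras over $\Z$ or over a perfect field, the resulting criterion needs no separability assumption.

\section{Regularity and the Jacobian Form}\label{prelim}

Modules over crossed products are finitely generated left modules. A {\it lattice} is a $T$-module which is free over $S$. We write $V:=\m/\m^2$, $\bT:=T/\m T$ and $\bM:=M/\m M$. For $H\leq G$ we put $T_H:=\oplus_{h\in H}SU_h$. The first lemma is standard.

\begin{lemma}\label{lattice}
\begin{enumerate}
\item A lattice $M$ is projective if and only if $\bM$ is projective over $\bT$.
\item $T$ is regular if and only if every lattice is projective.
\item If $T$ is local with residue field $k$, and $\Tor_n^T(k,k)=0$ for some $n$, then $T$ is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) One direction is clear. Suppose that $\bM$ is projective, and let $0\to N\to F\to M\to0$ be exact with $F$ free. The sequence stays exact modulo $\m$, where it splits. Lift a retraction $\bar F\to\bar N$ to a map $F\to N$. Its restriction to $N$ is bijective by Nakayama's lemma, so the sequence splits.

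(2) Every $d$-th syzygy is a lattice, which gives one direction. Conversely, a finite projective resolution of a lattice $M$ reduces to one of $\bM$. Since $\bT$ is self-injective, $\bM$ is projective, and (1) applies.

(3) The minimal resolution of $k$ is finite. Computing $\Tor^T(-,k)$ with it bounds the lengths of the minimal resolutions of all finitely generated right modules. As $T$ is Noetherian, its left and right global dimensions agree.
\end{proof}

The reduction to elementary abelian groups rests on the following form of Chouinard's theorem.

\begin{theorem}\label{chouinard}\cite{AG}
A $T$-module is projective if and only if it is projective over $T_H$ for every elementary abelian subgroup $H\leq G$.
\end{theorem}

\begin{corollary}\label{elem}
$T$ is regular if and only if $T_E$ is regular for every elementary abelian $p$-subgroup $E\leq G_I$.
\end{corollary}

\begin{proof}
A $T_E$-lattice is a direct summand of the $T$-lattice induced from it, so regularity passes to $T_E$.

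For the converse, let $M$ be a $T$-lattice and let $H\leq G$ be elementary abelian. Put $E=H\cap G_I$ if $H$ is a $p$-group, and $E=1$ otherwise. There is $a\in S^E$ such that $\sum_{g\in H/E}g(a)$ is a unit. In the second case take $a=1$. In the first case $H/E$ acts faithfully on $k$, and we take $a=\prod_{g\in E}g(s)$, where $\bar s$ has non-zero trace under $H/E$. After rescaling $a$, the sum equals $1$. Now a free presentation of $M$ has a $T_E$-linear section $\varphi$, and $\sum_{g\in H/E}U_ga\varphi U_g^{-1}$ is a $T_H$-linear section. By Theorem \ref{chouinard}, $M$ is projective.
\end{proof}

For the rest of this section $G=G_I=E$ is an elementary abelian $p$-group with basis $g_1,\dots,g_r$. We abbreviate $U_i:=U_{g_i}$, $u_i:=u_{g_i}$ and $J:=J_E$. The augmentation ideal of $kE$ or $KE$ is denoted by $I$, and
\[
t_\lambda:=\sum_i\lambda_i(g_i-1)\in I .
\]
Note that $t_\lambda^p=0$.

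By {\it adjoining a variable at} $b\in K$ we mean passing to $S_1:=S[y]_\fp$, where $\fp$ is the kernel of the map $S[y]\to K$, $y\mapsto b$, and $E$ fixes $y$. The ring $S_1$ is regular local of dimension $d+1$, with residue field $k(b)$.

\begin{lemma}\label{omega}
\begin{enumerate}
\item The map $K\otimes_kV\to\Omega$ induced by $\dd$ is injective. It is bijective if $k$ is perfect. If $S^E$ maps onto $k$, then $\Omega$ is the direct sum of $K\otimes_kV$ and a trivial module.
\item Adjoining a variable replaces $\Omega$ by $\Omega\oplus K\dd y$. It changes neither $J$ nor the regularity of the crossed product.
\item The ring $S[X_1,\dots,X_r]/(X_i^p-u_i)$ is regular if and only if $\dd u_1,\dots,\dd u_r$ are linearly independent in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\varphi\neq0$ be a linear form on $V$, and let $S_\varphi$ be the quotient of $S/\m^2$ by $\ker\varphi$. By Cohen's structure theory, the inclusion $k\subset K$ lifts to an embedding of $S_\varphi$ in $K[\epsilon]/(\epsilon^2)$ or in $\W/p^2\W$, according as $p$ is zero in $S_\varphi$ or not. Both rings are $\W$-algebras. We obtain a $K$-linear form on $\Omega$ whose restriction to $V$ is a non-zero multiple of $\varphi$. This proves injectivity.

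The elements $\dd s$ span $\Omega$. Moreover $\dd(a^p)=0$ and $\dd(a+v)=\dd a+\dd v$ for $a\in S$ and $v\in\m$. The other two claims follow, the last one because $\dd a$ is invariant for $a\in S^E$.

(2) The kernel of $(S\otimes\W)[y]\to K$ is generated by $\n$ and $y-[b]$. This gives the claims on $\Omega$ and $J$. Every element outside $\fp$ divides its norm under $E$, so $S_1^f*E$ is a central localization of $T[y]$. Hence it is regular if $T$ is. Conversely, if it is regular and $M$ is a $T$-lattice, then $k(b)\otimes_k\bM$ is projective over $k(b)\otimes_k\bT$. So $\bM$, and hence $M$, is projective.

(3) Adjoin variables $X_i$ at $\bar u_i^{1/p}$. The ring in question is the quotient of the resulting regular local ring by the $r$ elements $X_i^p-u_i$, and it has dimension $d$. It is therefore regular exactly when these elements are independent in the cotangent space. By (1) and (2) this can be tested in $\Omega\oplus K^r$, where their images are $-\dd u_i$.
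\end{proof}

To compute with $J$, make $K\oplus\Omega$ into a ring with $\Omega^2=0$, and consider
\begin{equation}\label{Lambda}
\Lambda:=(K\oplus\Omega)^{1+\dlog f}*E,\qquad \tilde t:=\sum_i\lambda_i(U_i-1)\in\Lambda .
\end{equation}
Then $\Lambda/\Omega\Lambda=KE$, and so $\tilde t^{\,p}\in\Omega\Lambda$. Define $\varepsilon:\Omega\Lambda\to\Omega$ by $\sum\omega_gU_g\mapsto\sum\omega_g$. Expanding $\tilde t^{\,p}$ in words gives the first of the identities
\begin{equation}\label{eps}
J(\lambda)=\varepsilon(\tilde t^{\,p}),\qquad \varepsilon(U_g\xi)=g\,\varepsilon(\xi),\qquad \varepsilon(\xi U_g)=\varepsilon(\xi).
\end{equation}
The other two hold for all $\xi\in\Omega\Lambda$, since $\Omega^2=0$.

\begin{lemma}\label{form}
\begin{enumerate}
\item If $I^{p-1}\Omega=0$, then $J$ depends only on the cohomology class of $f$.
\item If $I^{p-2}\Omega=0$, then $J(\lambda)=\sum_i\lambda_i^p\dlog u_i$.
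\end{enumerate}
\end{lemma}

\begin{proof}
(1) Rescaling the $U_g$ replaces $\tilde t$ by $\tilde t+\xi$ with $\xi\in\Omega\Lambda$. We have
$(\tilde t+\xi)^p=\tilde t^{\,p}+\sum_j\tilde t^{\,j}\xi\,\tilde t^{\,p-1-j}$.
By (\ref{eps}), $J(\lambda)$ changes by $t_\lambda^{p-1}\varepsilon(\xi)=0$.

(2) In $\Lambda$ we have $(U_i-1)^p=\dlog u_i$. By Jacobson's formula, the difference $\tilde t^{\,p}-\sum\lambda_i^p(U_i-1)^p$ is a linear combination of commutators $[U_{i_1},[\dots,[U_{i_{p-1}},U_{i_p}]\dots]]$. The innermost bracket lies in $\Omega\Lambda$. By (\ref{eps}), each of the other $p-2$ brackets multiplies the value of $\varepsilon$ by an element of $I$.
\end{proof}

\begin{definition}
We say that $T=S^f*E$ is in {\it normal form} if $k=K$ and $f\equiv1\pmod\m$.
\end{definition}

In normal form $\Omega=V$ and $\bT=kE$, and $T$ is local with residue field $k$. We bring $T$ to normal form in two steps.

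\begin{lemma}\label{residue}
Suppose that $S^E$ maps onto $k$ and that $f\equiv1\pmod\m$. Then there is an equivariant local extension $S\subset S'$ of regular local rings such that $T':=S'^f*E$ is in normal form and $V'=K\otimes_kV$. The Jacobian forms of $T$ and $T'$ agree, and $T$ is regular if and only if $T'$ is.
\end{lemma}

\begin{proof}
If $q\in S^E[y]$ is monic and irreducible modulo $\m$, then $E$ acts on $S[y]/(q)$, fixing $y$. This ring is local and flat over $S$, its maximal ideal is generated by $\m$, and its invariants map onto its residue field. Repeat the construction transfinitely until the residue field is $K$. The limit $S'$ is Noetherian and flat over $S$, with maximal ideal $\m S'$ \cite[$0_{\rm III}$, 10.3.1]{EGA}. So it is regular, and $V'=K\otimes_kV$.

Both Jacobian forms are equal to $\sum c_w(\lambda)\otimes(f_w-1)$. If $M$ is a $d$-th syzygy of $k$ over $T$, then $S'\otimes_SM$ is a $d$-th syzygy of $K$ over $T'$. The last claim now follows from Lemma \ref{lattice}.
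\end{proof}

\begin{proposition}\label{normal}
Let $1\leq n<p$. Suppose either that $d+e\leq n$, or that $e=0$ and $E$ acts trivially on $V$. Then $I^n\Omega=0$, and there is a crossed product $T'=S'*E$ in normal form such that
\begin{enumerate}
\item $T$ is regular if and only if $T'$ is;
\item the Jacobian forms of $T$ and $T'$ have the same zeros;
\item $V'$ is the direct sum of a trivial module and a module of dimension at most $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Taking norms shows that $k^{|E|}\subset k_0$. Hence $k$ is generated over $k_0$ by $e$ elements. Adjoin variables at these elements. Then $S^E$ maps onto $k$, and $V$ satisfies (3).

From now on, adjoining a variable at any $b\in K$ preserves these two properties. Indeed, the new maximal ideal is generated by $\m$ and the invariant element $q(y)$, where $q\in S^E[y]$ is a monic lift of the minimal polynomial of $b$. Adjoin variables at the elements $\bar u_i^{1/p}$. By Lemma \ref{omega}, $I^n$ annihilates the new $\Omega$, and hence also the original one.

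The commutator of $U_i$ and $U_j$ in $\bT^*$ is a $p$-th root of unity in $k$, so it equals $1$. Thus $\bT=k[X_1,\dots,X_r]/(X_i^p-\bar u_i)$, and this algebra now has a homomorphism onto $k$. Rescale the $U_g$ so that they all map to $1$. Then $f\equiv1\pmod\m$. None of these steps has changed $J$ or the regularity of $T$, by Lemmas \ref{omega}(2) and \ref{form}(1). Finally, apply Lemma \ref{residue}.
\end{proof}

\section{The Rank Variety of the Residue Field}\label{rank}

Until the proof of Theorems A and B, $T=S^f*E$ is in normal form. These theorems will be deduced from

\begin{theorem}\label{main}
Suppose that $I^{p-1}V=0$, and that $\m/(\m^2+pS)$ is a direct sum of $kE$-modules of dimension less than $p$. Then $T$ is regular if and only if $J(\lambda)\neq0$ for all $\lambda\neq0$.
\end{theorem}

For $\lambda\neq0$ the subalgebra $k[t_\lambda]$ is isomorphic to $k[t]/(t^p)$, and $kE$ is free over it. A $kE$-module is {\it free along} $\lambda$ if it is free over $k[t_\lambda]$. The directions along which it is not free make up its rank variety. We use two classical facts about finite dimensional modules.

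\begin{theorem}\label{dade}\cite{D,C}
\begin{enumerate}
\item A $kE$-module is free if and only if it is free along every $\lambda\neq0$.
\item A tensor product of $kE$-modules is free along $\lambda$ if and only if one of the factors is.
\end{enumerate}
\end{theorem}

One half of Theorem \ref{main} is a trace computation.

\begin{proposition}\label{trace}
Suppose that $I^{p-1}V=0$. If $M$ is a lattice and $\bM$ is not free along $\lambda$, then $J(\lambda)=0$.
\end{proposition}

\begin{proof}
Put $t=t_\lambda$. Since $k$ is perfect, there is a unique homomorphism $\W\to S/\m^2$ lifting the identity of $k$. Its image is invariant, hence central in $T/\m^2T$. Let $\tau:=\sum[\lambda_i](U_i-1)\in T/\m^2T$. As $t^p=0$, we can write $\tau^p=\sum_gv_gU_g$ with $v_g\in V$. Expanding in words gives $\sum v_g=\sum\hat c_wf_w$, where the $\hat c_w\in\W$ lift the $c_w(\lambda)$ and have sum zero. Therefore
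\begin{equation}\label{sum}
\sum_gv_g=\sum_w\hat c_w(f_w-1)=J(\lambda).
\end{equation}

Choose a Jordan basis of $\bM$ for $t$, and lift it to $M/\m^2M$. This defines a $\W$-linear map $\iota:\W^m\to M/\m^2M$, where $m=\dim\bM$. Let $\hat t$ be the Jordan matrix of $t$, regarded as a matrix of zeros and ones over $\W$. Then $\hat t^{\,p}=0$. The map $\xi:=\tau\iota-\iota\hat t$ takes values in $\m M/\m^2M=V\otimes\bM$, so it can be regarded as an element of $V\otimes\End_k\bM$. We have
\[
\tau^p\iota=\tau^p\iota-\iota\hat t^{\,p}=\sum_{j=0}^{p-1}\tau^j\xi\,\hat t^{\,p-1-j}.
\]
On $V\otimes\bM$ the element $\tau$ acts as $1\otimes t+\delta$, where $\delta:=\sum\lambda_i(g_i-1)\otimes g_i$. The operator $\delta$ commutes with $1\otimes t$, and $\delta^{p-1}=0$ by hypothesis. Using the identity $\sum_jx^jy^{p-1-j}=(x-y)^{p-1}$ in characteristic $p$, we obtain
\[
\sum_gv_g\otimes g=(1\otimes\ad t+\delta)^{p-1}\xi\ \in\ V\otimes[t,\End_k\bM].
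\]

Suppose that $J(\lambda)\neq0$. By (\ref{sum}) there is a linear form $\varphi$ on $V$ such that $a:=\sum\varphi(v_g)g$ is a unit of $kE$. On $\bM$ we have $a=[t,\psi]$ for some $\psi$, and so $1=[t,a^{-1}\psi]$. Let $\rho$ be the projection onto a Jordan block of size less than $p$. It commutes with $t$. Hence $\rho=[t,\rho a^{-1}\psi]$ has trace zero, which is impossible.
\end{proof}

The other half takes up the next two subsections.

\subsection{}\label{powers}
We first study exterior powers along $\lambda$. Let $N$ be a $kE$-module. Two operators on $\ext^nN$ are attached to $t=t_\lambda$. One is $t$ itself, acting through the diagonal action of $E$. The other is
\[
t^+(y_1\wedge\dots\wedge y_n):=\sum_ly_1\wedge\dots\wedge ty_l\wedge\dots\wedge y_n .
\]
Only $t^+$ is determined by the restriction of $N$ to $k[t]$, because $k[t]$ is in general not a Hopf subalgebra of $kE$. For generic $\lambda$, exterior powers are studied in \cite{BL}. We need to compare the two operators at every $\lambda$. The tool is a principle of Avramov (see \cite{AI}), whose proof we recall.

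\begin{lemma}\label{perturb}
Let $Q=k[[z_1,\dots,z_m]]$, with maximal ideal $\fq$, and let $Y$ be a $Q$-module of finite length annihilated by an ideal $\fa$. Let $a,b\in\fq\setminus\fq^2$ satisfy $a^p\in\fa$ and $a^p-b^p\in\fq\fa$. Then $Y$ is free over $k[a]/(a^p)$ if and only if it is free over $k[b]/(b^p)$.
\end{lemma}

\begin{proof}
Let $0\neq h=\sum h_iz_i\in\fa$. Tate's resolution \cite{T} of $k$ over $Q/(h)$ is obtained by adjoining exterior variables $\xi_i$ with $\partial\xi_i=z_i$, and a divided power variable $\zeta$ with $\partial\zeta=\sum h_i\xi_i$. Its tensor product with $Y$ depends on the $h_i$ only modulo $\fa$. Hence $\Tor^{Q/(h)}(k,Y)$ is the same for $h=a^p$ and for $h=b^p$.

Complete $a$ to coordinates $a,a_2,\dots,a_m$ of $Q$. Then $\Tor^{Q/(a^p)}(k,Y)$ is the homology of the Koszul complex of $a_2,\dots,a_m$ on the complex which computes $\Tor^{k[a]/(a^p)}(k,Y)$. The $a_i$ act nilpotently, so one of these two Tor modules vanishes in high degrees exactly when the other does. This happens if and only if $Y$ is free over $k[a]/(a^p)$. The same applies to $b$.
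\end{proof}

\begin{proposition}\label{wedge}
Let $1\leq n<p$. Then $\ext^nN$ is free along $\lambda$ if and only if it is free over $k[t^+]/((t^+)^p)$. In particular, if the restriction of $N$ to $k[t]$ has a direct summand of dimension $p-1$, then $\ext^nN$ is not free along $\lambda$.
\end{proposition}

\begin{proof}
Let the variable $x_{il}$ act on $N^{\otimes n}$ as $g_i-1$ on the $l$-th factor. Denote by $s_{ij}$ and $\pi_{ij}$ the $j$-th elementary symmetric polynomial and the $j$-th power sum in $x_{i1},\dots,x_{in}$. Then $\ext^nN$ is a module of finite length over the power series ring
\[
Q:=k[[s_{ij}:\ 1\leq i\leq r,\ 1\leq j\leq n]].
\]
It is annihilated by the ideal $\fa$ generated by the $\pi_{ij}$ with $j\geq p$. The operators $t^+$ and $t$ are given by
\[
a:=\sum_i\lambda_is_{i1}\qquad\text{and}\qquad b:=\sum_i\lambda_i(s_{i1}+s_{i2}+\dots+s_{in}).
\]
Clearly $a^p=\sum\lambda_i^p\pi_{ip}\in\fa$. By Lemma \ref{perturb}, it suffices to show that $s_{ij}^p\in\fq\fa$ for $2\leq j\leq n$.

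Drop the index $i$. Since $j<p$, the element $s_j$ is a polynomial in $\pi_1,\dots,\pi_j$ of weight $j$. Raising it to the $p$-th power shows that $s_j^p$ is a scalar multiple of $\pi_{jp}$ modulo $\fa^2$. Newton's identity reads
\[
\pi_{jp}=s_1\pi_{jp-1}-s_2\pi_{jp-2}+\dots\pm s_n\pi_{jp-n}.
\]
As $jp-n\geq p$, the right hand side lies in $\fq\fa$. This proves the first claim.

If $N'$ is a $k[t]$-summand of $N$ of dimension $p-1$, then $\ext^nN'$ is a summand of $\ext^nN$ for the action of $t^+$. Its dimension $\binom{p-1}{n}$ is prime to $p$, so it is not free.
\end{proof}

\subsection{}\label{syzygy}
We now compute the $d$-th syzygy of $k$. Assume for the moment that
\begin{equation}\label{small}
p\in\m^2,\qquad V=\oplus_aV_a\ \text{ as a $kE$-module},\qquad 1\leq n_a:=\dim V_a<p .
\end{equation}
The $p$-th powers in $S/\m^2$ form an invariant coefficient field. So $S/\m^2=k\oplus V$, and $T/\m^2T$ is the algebra $\Lambda$ of (\ref{Lambda}). Let $\Lambda_a=(k\oplus V_a)*E$ be the quotient of $\Lambda$ given by the projection $V\to V_a$. Let $I_a$ be the maximal ideal of $\Lambda_a$, and put
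\[
N_a:=I_a/V_aI_a .
\]
This is a $kE$-module. The map $\varepsilon$ identifies $V_a\Lambda_a/V_aI_a$ with $V_a$, so there is an exact sequence
\begin{equation}\label{N}
0\to V_a\to N_a\to I\to0 .
\end{equation}
Let $C_a$ be the complex $N_a\to kE$, in degrees $1$ and $0$. Then $H_0(C_a)=k$ and $H_1(C_a)=V_a$. We write $\Sym^nC_a$ for the coinvariants of the symmetric group acting on $C_a^{\otimes n}$ with the usual signs. For $n<p$ this is a direct summand of $C_a^{\otimes n}$, and its formation commutes with homology.

The proof of the next proposition adapts to crossed products the symmetrization argument used by Arinkin and C\u ald\u araru for derived self-intersections \cite{AC}.

\begin{proposition}\label{PBW}
Assume (\ref{small}), and let $F$ be a free resolution of $k$ over $T$. Then there is a quasi-isomorphism of complexes of $kE$-modules
\[
F/\m F\longrightarrow D:=\bigotimes_a\Sym^{n_a}C_a .
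\]
\end{proposition}

\begin{proof}
The complex $I_a\to\Lambda_a$ is quasi-isomorphic to $k$, and it maps onto $C_a$. This gives a morphism $\eta_a:k\to C_a$ in the derived category of $\Lambda$.

If $Y$ is a $kE$-module, then $M\mapsto M\otimes_kY$ is an exact functor on $\Lambda$-modules, with $sU_g$ acting as $sU_g\otimes g$. Hence for every bounded complex $Y$ of $kE$-modules we get a morphism $\eta_a\otimes1:Y\to C_a\otimes Y$. Start with $Y=k$, apply this $n_a$ times for every $a$, and project to the symmetric powers. The result is a morphism
\[
\eta:\ k\longrightarrow\bigotimes_aC_a^{\otimes n_a}\longrightarrow D .
\]
Over $T$ it is represented by a chain map $F\to D$, which factors through $F/\m F$.

To find the effect on homology we restrict scalars to $S$. Choose a basis $v_1,\dots,v_d$ of $V$ which is a union of bases of the $V_a$. Since $S$ is regular, the Yoneda algebra $\Ext_S(k,k)$ is the exterior algebra on the dual basis $v_1^*,\dots,v_d^*$. It is dual to $\Tor^S(k,k)=H(F/\m F)$. A bounded complex $Y$ of $k$-vector spaces is homotopy equivalent to its homology. So a morphism $k\to Y$ over $S$ is an element of total degree zero in $\Ext_S(k,k)\otimes H(Y)$, and this element is the induced map $H(F/\m F)\to H(Y)$.

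The ring $\Lambda_a$ is free over $k\oplus V_a$. Hence $H_1(C_a)=\Tor_1^{k\oplus V_a}(k,k)$, and $\eta_a$ induces the identity of $k$ in degree $0$ and the projection $V\to V_a$ in degree $1$. Writing $z_a$ for the generator $1$ of $H_0(C_a)$, we have
\[
\eta_a=1\otimes z_a+\sum_{v_i\in V_a}v_i^*\otimes v_i .
\]
Over $k\oplus V$, the morphism $\eta_a\otimes1_Y$ is a direct sum of shifts of $\eta_a$, indexed by a basis of $H(Y)$. Composing with it is therefore multiplication by $\eta_a$, using the Yoneda product on the first factor and the tensor product on the second. Now $H(\Sym^{n_a}C_a)=\oplus_jz_a^{n_a-j}\ext^jV_a$, and the elements $v_i^*\otimes v_i$ commute and have square zero. It follows that
\[
\eta=\prod_a\eta_a^{n_a}
=\sum_{A\subset\{1,\dots,d\}}\pm\Big(\prod_a\frac{n_a!}{(n_a-j_a)!}\Big)\ v_A^*\otimes\Big(\prod_az_a^{n_a-j_a}\Big)v_A .
\]
Here $v_A$ and $v_A^*$ are the exterior monomials indexed by $A$, and $j_a$ is the number of $i\in A$ with $v_i\in V_a$. The first tensor factors form a basis of $\Ext_S(k,k)$, and the second ones form a basis of $H(D)$. The coefficients are non-zero because $n_a<p$. Hence $H(F/\m F)\to H(D)$ is bijective.
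\end{proof}

\begin{corollary}\label{ramified}
Assume (\ref{small}), and let $M$ be a $d$-th syzygy of $k$ over $T$. If $\lambda\neq0$ and $J(\lambda)=0$, then $\bM$ is not free along $\lambda$.
\end{corollary}

\begin{proof}
Put $t=t_\lambda$, and let $y\in N_a$ be the class of $\tilde t$. By (\ref{eps}), $t^{p-1}y$ is the component of $J(\lambda)$ in $V_a$, which is zero. So $k[t]y$ maps isomorphically onto $tk[t]$ in (\ref{N}). The latter is a $k[t]$-summand of $I$, since $k[t]$ is a retract of the algebra $kE$. Hence $k[t]y$ is a summand of $N_a$ of dimension $p-1$. By Proposition \ref{wedge} and Theorem \ref{dade}(2), the module
\[
D_d=\bigotimes_a\ext^{n_a}N_a
\]
is not free along $\lambda$.

Every other term of $D$ is free over $kE$, being a summand of a sum of tensor products which have $kE$ as a factor. Since $k[t]$ is local and self-injective, $D$ is not a perfect complex over $k[t]$. By Proposition \ref{PBW}, neither is $F/\m F$. But $F/\m F$ is quasi-isomorphic to $\bM\to\bar F_{d-1}\to\dots\to\bar F_0$. So $\bM$ is not free over $k[t]$.
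\end{proof}

\noindent{\it Proof of Theorem \ref{main}}.
If $J$ has no zero other than $0$, then every lattice is projective, by Proposition \ref{trace}, Theorem \ref{dade}(1) and Lemma \ref{lattice}. So $T$ is regular.

Suppose now that $J(\lambda)=0$ for some $\lambda\neq0$. If $p\in\m^2$, then Corollary \ref{ramified} gives a lattice which is not projective. It remains to treat the case $p\notin\m^2$. Let $X=1+x$ be a central variable, and put
\[
S':=S[X]/(X^p-1-p),\qquad T':=T[X]/(X^p-1-p).
\]
We regard $T'$ as a crossed product in normal form in two ways.

First, $T'=S'^f*E$. The polynomial $X^p-1-p$ is congruent to $-p$ modulo $(\m,x)^2$. So $S'$ is regular local of dimension $d$, its maximal ideal $\m'=(\m,x)$ satisfies $p\in\m'^2$, and
\[
\m'/\m'^2=\m/(\m^2+pS)\oplus kx .
\]
Thus $S'$ satisfies (\ref{small}). The Jacobian form of $S'^f*E$ is the image of $J$, so it vanishes at $\lambda$. Corollary \ref{ramified} gives a $T'$-module $M$, free over $S'$, such that $M/\m'M$ is not free along $\lambda$.

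Second, $T'=S*E'$, where $E'=E\times\langle g_0\rangle$, the element $g_0$ has order $p$ and acts trivially on $S$, and $U_{g_0}=X$. The module $M$ is a lattice for this structure as well, and $M/\m'M=\bM/x\bM$. Hence $\bM$ is not free over $k[t_\lambda,x]\subset kE'$, which is isomorphic to the group algebra of $(\Z/p)^2$. By Theorem \ref{dade}(1), $\bM$ is not free along $(\alpha\lambda,\beta)$ for some $(\alpha,\beta)\neq(0,0)$. By Proposition \ref{trace}, the Jacobian form of $S*E'$ vanishes at this point. Since $X$ is central, (\ref{eps}) gives
\[
0=J_{E'}(\alpha\lambda,\beta)=\alpha^pJ(\lambda)+\beta^p\dlog(1+p)=\beta^p\dlog(1+p).
\]
The element $\dlog(1+p)$ is the class of $p$ in $V$, which is not zero. So $\beta=0$. Therefore $\bM$ is not free along $\lambda$, and $M$ is a $T$-lattice which is not projective.
\qed

\medskip

\noindent{\it Proof of Theorem B}.
Passing to a subgroup does not increase $e$. By Corollary \ref{elem} we may therefore assume that $G=G_I=E$. By Proposition \ref{normal} with $n=d+e$, we may further assume that $T$ is in normal form and that $V=V_1\oplus V_2$, where $\dim V_1<p$ and $V_2$ is trivial. Then $I^{p-1}V=0$.

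The module $\m/(\m^2+pS)$ is the quotient of $V$ by the span of an invariant vector $v$. If $v\in V_1$, it is $V_1/kv\oplus V_2$. Otherwise it is the direct sum of $V_1$ and a trivial module. In both cases Theorem \ref{main} applies.
\qed

\medskip

\noindent{\it Proof of Theorem A}.
For each $E$, Proposition \ref{normal} gives $I^{p-2}\Omega=0$. So $J_E(\lambda)=\sum\lambda_i^p\dlog u_i$ by Lemma \ref{form}(2). Since $K$ is perfect, this form has no zero other than $0$ exactly when the $\dd u_i$ are linearly independent. Now apply Theorem B and Lemma \ref{omega}(3).
\qed

\begin{remark}\label{trivial}
Suppose that $e=0$ and that the elements of order $p$ in $G_I$ act trivially on $\m/\m^2$. Using Proposition \ref{normal} with $n=1$, the same proofs give Theorem B for all $p$ and $d$, and Theorem A for all odd $p$ and all $d$. In particular, Question \ref{Q} is answered for all twisted group rings over $S$.

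Theorem A can fail when $p=d+e+1$. Take $S=\Z[a]_{(2)}$, with $a$ an indeterminate and trivial action of $(\Z/2)^2$, and let $U_1^2=U_2^2=a$ and $U_1U_2=-U_2U_1$. Then
\[
J(\lambda)=(\lambda_1^2+\lambda_2^2)\dlog a+\lambda_1\lambda_2\dlog(-1)
\]
has no zero other than $0$. So $T$ is hereditary, whereas the Kummer extension is not regular.
\end{remark}

We close this section with the consequences for the inertia group (compare with \cite[Theorem A]{G}).

\begin{corollary}\label{inertia}
Let $S^f*G$ be regular, and let $P$ be a Sylow $p$-subgroup of $G_I$.
\begin{enumerate}
\item If $k$ is perfect and $p>d+1$, then every abelian subgroup of $P$ is generated by $d$ elements.
\item If $e=0$, $p$ is odd and $P$ acts trivially on $\m/\m^2$, then every element of order $p$ in $P$ is central in $P$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $\theta(g):=\dlog u_g$ for $g\in P$ of order $p$. By the proof of Theorem A and Remark \ref{trivial}, $\theta$ takes a basis of any elementary abelian subgroup to a linearly independent set. In (1) we have $\dim\Omega=d$, and the claim follows.

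In (2), $P$ acts trivially on $\Omega$, by the proof of Lemma \ref{omega}(1). So $\theta(g)$ is unchanged when $U_g$ is rescaled. It follows that $\theta(g^j)=j\theta(g)$ and $\theta(hgh^{-1})=\theta(g)$ for $h\in P$. Hence two commuting elements of order $p$ which are conjugate in $P$ are equal. Let $E$ be maximal among the normal elementary abelian subgroups of $P$. We have just shown that $E$ is central. By Alperin's theorem \cite{Al}, for odd $p$ such a subgroup contains every element of order $p$ which centralizes it.
\end{proof}

\section{Automorphisms of Order $p$}\label{cyclic}

In this section $k$ is perfect, and no relation between $p$ and $d$ is assumed. By Corollary \ref{elem}, we may take $G=G_I=\langle\sigma\rangle$ in all three parts of Theorem C. Put $R:=S^G$. The norm of $s\in S$ has residue $\bar s^{\,p}$, so $R$ maps onto $k$. Let $B:=S[U;\sigma]$ be the skew polynomial ring. The element $z:=U^p$ is central in $B$, and the crossed products of $G$ over $S$ are the rings
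\[
T(u):=B/(z-u),\qquad u\in R^* .
\]
Multiplying $u$ by the norm of a unit does not change the ring. So we may always assume that $u\equiv1\pmod\m$.

\medskip

\noindent{\it Proof of Theorem C}.
(1) Let $T(u)$ be regular. On $V$ we have $(\sigma-1)^{p-1}=\sum_j\sigma^j$. If this operator is not zero, then $\sum_j\sigma^j(x)$ is an invariant element of $\m\setminus\m^2$ for some $x\in\m$. If it is zero, then all Jordan blocks of $\sigma$ on $V$ and on its quotients have size less than $p$. Lemma \ref{residue} and Theorem \ref{main} then show that $J(1)\neq0$. As $J(1)$ is the class of $u-1$, this is an invariant element of $\m\setminus\m^2$.

Let $v,x_2,\dots,x_d$ generate $\m$, with $v$ invariant. Let $\fa\subset\m$ be the ideal generated by the elements $\sigma(x_i)-x_i$. Modulo $\fa$, the automorphism $\sigma$ agrees with the identity on the dense subring $R[x_2,\dots,x_d]$, and hence on $S$. So the fixed locus is defined by $d-1$ equations, and it has positive dimension.

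(2) Let $v\in\m\setminus\m^2$ be invariant. We show that $T(1+bv)$ is regular for all $b\in R$ outside finitely many residue classes. The argument uses Eisenbud's operators \cite{E}.

The ring $T_0:=B/(z-1,v)$ is local with residue field $k$. Take a minimal free resolution of $k$ over $T_0$, lift its terms to free $B$-modules $F_n$, and lift its differential to a map $\partial$. Then
\[
\partial^2=(z-1)\chi_1+v\chi_2
\]
for some maps $\chi_1,\chi_2$ of degree $-2$. Suppose that $A$ is a quotient of $B$ with a central non-zero-divisor $h$ such that $A/(h)=T_0$, and that $\partial^2=h\chi$ over $A$. The modules $A\otimes_B(F_n\oplus F_{n-1})$, with differential
\[
(x,y)\mapsto(\partial x+hy,\ -\chi x-\partial y),
\]
form a complex which maps onto the given resolution with acyclic kernel. So they form a free resolution of $k$ over $A$. Tensoring with $k$ kills $\partial$ and $h$. Writing $\bar F_n=k\otimes_BF_n$, we get
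\begin{equation}\label{tor}
\Tor_n^A(k,k)=\ker(\chi:\bar F_n\to\bar F_{n-2})\oplus\operatorname{coker}(\chi:\bar F_{n+1}\to\bar F_{n-1}).
\end{equation}

First take $A=B/(v)$, $h=z-1$ and $\chi=\chi_1$. This is a skew polynomial ring over the regular ring $S/vS$, so it has finite global dimension. By (\ref{tor}), $\chi_1$ is bijective on $\bar F_n$ and on $\bar F_{n+1}$ for some large $n$.

Next take $A=T(1+bv)$ and $h=v$. Now $\chi=b\chi_1+\chi_2$. Its determinants on $\bar F_n$ and $\bar F_{n+1}$ are non-zero polynomials in $\bar b$. If $\bar b$ is a root of neither, then $\Tor_n^A(k,k)=0$ by (\ref{tor}), and $A$ is regular by Lemma \ref{lattice}(3).

(3) Choose $x\in\m$ such that $v:=\sum_j\sigma^j(x)\notin\m^2$. By the proof of (2), $T(1+bv)$ is regular for some $b\in R$. This ring is isomorphic to $T(u)$, where
\[
u:=(1+bv)\prod_j\sigma^j(1+bx)^{-1}\equiv1\pmod{\m^2}.
\]
On the other hand, $S$ is a $T(1)$-lattice whose reduction $k$ is not projective over $kG$. So $T(1)$ is not regular.
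\qed

\section{Passage to Non-Local Rings}\label{global}

We now let $S$ be any commutative regular Noetherian ring of finite Krull dimension. For a maximal ideal $\m$, let $G_\m:=\{g\in G\mid g(\m)=\m\}$ be the decomposition group, and put $T(\m):=S_\m^f*G_\m$. The following argument is modeled on \cite[Section 4]{G}.

\begin{theorem}\label{localglobal}
$T=S^f*G$ has finite global dimension if and only if $T(\m)$ has finite global dimension for every maximal ideal $\m$ of $S$.
\end{theorem}

\begin{proof}
The ring $T$ is free over $T_{G_\m}$ on both sides, and contains it as a bimodule summand. So finite global dimension passes from $T$ to $T_{G_\m}$, and then to its central localization $T(\m)$.

For the converse it suffices to show that a $T$-module $M$ which is projective over $S$ is projective. This can be checked after localizing at each maximal ideal of the central subring $S^G$. We may thus assume that $S$ is semilocal, with radical $\mathfrak r$, and that $G$ permutes its maximal ideals transitively. Let $\m$ be one of them, and let $\epsilon\in S/\mathfrak r$ be the corresponding primitive idempotent. By transitivity, $\epsilon$ generates $T/\mathfrak rT$ as a two-sided ideal. So $T/\mathfrak rT$ is Morita equivalent to $\epsilon(T/\mathfrak rT)\epsilon=T(\m)/\m T(\m)$. Under this equivalence $M/\mathfrak rM$ corresponds to $M/\m M$, which is projective by Lemma \ref{lattice}. The proof of Lemma \ref{lattice}(1), with $\mathfrak r$ in place of $\m$, now shows that $M$ is projective.
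\end{proof}

If $S$ is finitely generated over $\Z$ or over a perfect field, then its residue fields at maximal ideals are perfect. So $e=0$ at every maximal ideal, however inseparable the residue extensions at the other primes may be. Theorems A and \ref{localglobal} give

\begin{corollary}
Let $S$ be a regular domain of dimension $d\geq1$, finitely generated over $\Z$ or over a perfect field. Suppose that $p>d+1$ whenever the residue characteristic $p$ of a maximal ideal divides the order of its inertia group. Then $S^f*G$ has finite global dimension if and only if
\[
S_\m[X_1,\dots,X_r]/(X_1^p-u_{g_1},\dots,X_r^p-u_{g_r})
\]
is regular for every such maximal ideal $\m$ and every elementary abelian $p$-subgroup of its inertia group, with basis $g_1,\dots,g_r$.
\end{corollary}

The same statement holds under the weaker assumption $p>d$ if the Kummer extensions are replaced by the Jacobian forms of Theorem B.

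\end{document}
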